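# Equidistribution of the solutions of the Stieltjes–Bethe equations in arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Stieltjes–Bethe equations of the $\mathfrak{gl}_N$ Gaudin model, in their polynomial form, when the highest weights grow linearly. For every $N$ and every configuration of distinct complex marked points, we prove that the spectral curves of the solutions have a limit distribution, which depends continuously on the marked points. Equivalently, the joint spectrum of the non-self-adjoint Gaudin Hamiltonians has a semiclassical limit. The solutions turn out to be, asymptotically, the Fekete points of a second extremal problem, posed on a moduli space of flags. The limit distribution is the image of the equilibrium measure of that problem.

## 1. Introduction and results

The critical configurations of the logarithmic energy in an external field with rational derivative solve the *Stieltjes–Bethe equations*
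$$\sum_{b\ne a}\frac1{x_a-x_b}=\frac{A(x_a)}{2B(x_a)}. \tag{1.1}$$
When the field is created by repelling charges on the real line, Stieltjes found all the solutions by minimizing the energy. For complex data the solutions are saddle points, and this method is not available.

Bertola, Chavez-Heredia and Grava [BCG] showed that the solutions are generically the zeros of maximally degenerate orthogonal polynomials. Each solution thereby selects a point of the projective space of contour weights. They asked how the solutions behave when the number of charges grows, observing that the dependence of this point on the degree is very implicit. They also pointed to the Bethe Ansatz as a field of application.

We answer this question for the Bethe Ansatz equations of the Gaudin model with finite-dimensional representations, in any rank. Fix $N\ge2$, $m\ge 3$ and partitions $\lambda_s=(\lambda_{s,1}\ge\dots\ge\lambda_{s,N}\ge0)$, $s=1,\dots,m$. Let $z_1,\dots,z_m\in\mathbb C$ be distinct. The equations involve $N-1$ species of charges:
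$$\sum_{b\ne a}\frac2{x^k_a-x^k_b}-\sum_b\frac1{x^k_a-x^{k-1}_b}-\sum_b\frac1{x^k_a-x^{k+1}_b}=n\sum_{s}\frac{\lambda_{s,N-k}-\lambda_{s,N-k+1}}{x_a^k-z_s}. \tag{1.2}$$

By [MV], the solutions come in families indexed by $N$-dimensional spaces $V$ of polynomials. The charges of species $k$ are the zeros, other than the $z_s$, of the Wronskian of the $k$-th member of a flag in $V$. Treating $\infty$ as one more marked point and applying a Möbius map, one reduces to the case where $V$ is unramified at $\infty$. We therefore assume $\sum_s|\lambda_s|=Nd$ with $d$ a positive integer. Let $\mathcal P_L$ denote the polynomials of degree $<L$.

**Definition 1.1.** A *solution of level $n$* is an $N$-dimensional space $V\subset\mathcal P_{nd+N}$ whose nonzero elements vanish at each $z_s$ to the orders
$$e_{s,i}=n\lambda_{s,i}+N-i,\qquad i=1,\dots,N.$$
The set of solutions is denoted by $Z_n(z)$.

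The set $Z_n(z)$ is a finite intersection of Schubert varieties [EH]. Counted with multiplicity it has
$$c_n=\dim\,(L_{n\lambda_1}\otimes\dots\otimes L_{n\lambda_m})^{SL_N}$$
points, where $L_\lambda$ is the irreducible representation of highest weight $\lambda$. We assume $c_1>0$.

Put $B=\prod_s(x-z_s)$. Each solution is the kernel of a Fuchsian operator
$$D_V=\partial^N+\sum_{k=1}^N\frac{b_k(x)}{B(x)^k}\,\partial^{N-k},\qquad \deg b_k\le k(m-1).$$
The $b_k$ play the role of the Van Vleck polynomial. The vector $t(V)=(n^{-k}b_k)_k$ lies in a vector space $\mathcal B$ that does not depend on $n$. We identify $t\in\mathcal B$ with the *spectral curve*
$$\eta^N+\sum_k t_k(x)B(x)^{-k}\eta^{N-k}=0,$$
whose roots are denoted by $\eta_i(x)$. The object of this paper is the probability measure
$$\mathfrak m_{n,z}=\frac1{c_n}\sum_{V\in Z_n(z)}\operatorname{mult}(V)\,\delta_{t(V)}.$$

To describe its limit, let $Y$ be the moduli space of $m$ flags in $\mathbb C^N$ with weights $\lambda_s$ (Section 2.2). Its Berkovich space $Y^{\rm an}$ records the exponential rates at which a configuration of flags can degenerate. Probability measures on $Y^{\rm an}$ have an energy $E^\vee$, the analogue of the logarithmic energy (Section 5.1). The external field $\Phi_z(v)$ is the least Dirichlet energy of a map from the punctured sphere to a Euclidean building with boundary values $v$ (Section 3.2).

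**Theorem 1.2.** *Let $z_1,\dots,z_m$ be any distinct complex numbers.*

**(1)** *The measures $\mathfrak m_{n,z}$ converge weakly to a compactly supported probability measure $\mathfrak m_z$. More generally, $\mathfrak m_{n,z^{(n)}}\to\mathfrak m_z$ whenever $z^{(n)}\to z$. In particular the convergence is locally uniform in $z$, and $\mathfrak m_z$ is continuous in $z$.*

**(2)** *Among the probability measures of finite energy on $Y^{\rm an}$, the functional*
$$E^\vee(\mu)+\int^*\Phi_z\,d\mu$$
*(with an upper integral) has a unique minimizer $\mu_z$. For $v\in\operatorname{supp}\mu_z$ the infimum defining $\Phi_z(v)$ is attained, and all minimizing maps have the speed of one spectral curve $\mathbf t(v)$. The map $\mathbf t$ is continuous and*
$$\mathfrak m_z=\mathbf t_*\mu_z .$$

**Corollary 1.3.** *For all distinct complex $z_s$:*

(a) *The rescaled joint spectrum of the Gaudin Hamiltonians of all orders on $(\bigotimes_sL_{n\lambda_s})^{SL_N}$, counted with algebraic multiplicity, has limit distribution $\mathfrak m_z$.*

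(b) *Suppose that $\lambda_m$ has distinct parts, and equip each $V$ with its flag by order of vanishing at $z_m$. Then any finite collection of the power sums $n^{-1}\sum_a(x_a^k-z_m)^{-p}$ has a joint limit distribution over $Z_n(z)$.*

**Example: one species.** For $N=2$ a solution is a rational function with prescribed critical points, up to Möbius maps of the target. Its point in $Y$ is the configuration of its critical values. Up to normalization, the contour weights of [BCG] are differences of these values; compare Appendix A there. The proof shows that, along suitable sequences $z^{(n)}\to z$, the exponential growth rates of these weights are distributed according to $\mu_z$.

**Connection with earlier results.** For real $z$ the Gaudin Hamiltonians are self-adjoint, so traces determine the distribution of their spectrum. For complex $z$ traces give only the holomorphic moments, which do not determine a measure.

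The same obstacle is familiar from the Heine–Stieltjes problem with fixed charges, a regime different from ours. Martínez-Finkelshtein and Rakhmanov [MR] proved that limits of individual solutions are critical measures. Shapiro, Takemura and Tater [STT] described the curves on which the Van Vleck zeros of the Heun equation accumulate. For higher order equations with one accessory parameter, Shapiro [Sh] recently proved convergence of the holomorphic moments, and convergence of the measures for collinear singular points. He left the complex case as a conjecture. Masoero and Shapiro [MS] counted the solutions for polynomial fields. We know of no earlier equidistribution theorem for (1.2) with $N\ge3$ and general complex $z$.

Three ideas in the proof come from elsewhere.

- The determinants $\theta_V$ are a form of Belkale's basis of invariants attached to a transverse Schubert intersection [Be].
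- The passage from WKB problems to maps into buildings is due to Katzarkov, Noll, Pandit and Simpson [KNPS].
- The variational treatment of Fekete points is that of Berman, Boucksom and Witt Nyström [BBW], in the non-Archimedean framework of [BE, BJ1, BJ2].

The new step is the asymptotic evaluation of the determinants in Section 4. It shows that Belkale's basis is an almost optimal system of Lagrange interpolation polynomials. This gives the theorem for certain algebraic marked points, and a plurisubharmonicity argument then gives it for all marked points.

## 2. Solutions and their determinants

From now on $z$ is fixed and $z^{(n)}\to z$. All objects of level $n$ refer to $z^{(n)}$, and we omit the superscript. Constants do not depend on $n$ or $V$. Put $X=\mathbb C\setminus\{z_1,\dots,z_m\}$.

### 2.1 A priori estimates

The Wronskian of $V\in Z_n$ is a constant multiple of $\prod_s(x-z_s)^{n|\lambda_s|}$. Hence $V$ has a unique reduced echelon basis, a row vector $y=(y_1,\dots,y_N)$ with $y_i$ monic of degree $nd+i-1$.

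Let $g_s\in GL_N$ be such that $yg_s$ is the reduced echelon basis at $z_s$. Thus $(yg_s)_i=(x-z_s)^{e_{s,i}}+\cdots$ contains no power $(x-z_s)^{e_{s,j}}$ with $j\neq i$. We write $g_V=(g_1,\dots,g_m)$.

Let $\mathcal B_z\subset\mathcal B$ be the affine space of curves such that

- $\sum_i\eta_i=\sum_s|\lambda_s|/(x-z_s)$;
- the numbers $(x-z_s)\eta_i$ tend to the $\lambda_{s,i}$ as $x\to z_s$;
- $x\eta_i\to d$ as $x\to\infty$.

**Lemma 2.1.** *The vectors $t(V)$ are bounded and accumulate, as $n\to\infty$, only on $\mathcal B_z$. Moreover*
$$|(yg_s)_i|\le|x-z_s|^{e_{s,i}}e^{Cn|x-z_s|^{1/N}},\qquad |y_i|\le|x|^{nd+i-1}e^{Cn|x|^{-1/N}}. \tag{2.1}$$
*The coefficients of $y$ and the entries of $g_s^{\pm1}$ are at most $e^{Cn}$.*

**Proof.** Let $P_k$ be the Wronskians of a complete flag in $V$, with $P_0=1$, and put $r_k=P_k'/P_k-P_{k-1}'/P_{k-1}$. Then
$$D_V=(\partial-r_N)\cdots(\partial-r_1),\qquad |r_k^{(l)}(x)|\le l!\sum_\zeta|x-\zeta|^{-l-1}, \tag{2.2}$$
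where $\zeta$ runs over the $O(n)$ zeros of all the $P_k$. The integral of $\sum_\zeta|x-\zeta|^{-1}$ over the unit disc is $O(n)$. So $|b_k|\le Cn^k$ on a set containing half the area of that disc. Since $b_k$ has bounded degree, this bounds $t(V)$. The indicial equations show that the limits lie in $\mathcal B_z$.

The operator $B^ND_V$ maps $(x-z_s)^r$ to a sum of boundedly many terms $I_l(r)(x-z_s)^{r+l}$ with $l\ge0$. Here
$$I_0(r)=B'(z_s)^N\prod_j(r-e_{s,j}),$$
and $I_l(r)=O(n^N)$ for $r=O(n)$. The coefficients of $(yg_s)_i=\sum_ka_k(x-z_s)^{e_{s,i}+k}$ therefore satisfy
$$|a_k|\le\prod_{l=1}^k\prod_{j=1}^N\frac{Cn}{\max(1,|e_{s,i}+l-e_{s,j}|)}\le\Big(\frac{(C'n)^k}{k!}\Big)^N.$$
Summing gives the first bound in (2.1). The recurrence at $\infty$ gives the second.

Finally, $g_s^{-1}$ consists of Taylor coefficients of $y$, and comparing Wronskians gives
$$|\det g_s|=n^{O(1)}\prod_{s'\ne s}|z_s-z_{s'}|^{-n|\lambda_{s'}|}. \tag{2.3}$$
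This bounds $g_s$. ∎

### 2.2 The moduli space of flags

For $g\in GL_N^m$ let $[g]=\bigotimes_sg_sv_{\lambda_s}$, where $v_\lambda\in L_\lambda$ is a highest weight vector. These vectors, together with $0$, form the affine cone $\mathcal C$ over a product of partial flag varieties. By the Borel–Weil theorem, the homogeneous functions of degree $n$ on $\mathcal C$ are the regular functions of $g$ that are multiplied by $\prod_{s,i} b_{s,ii}^{n\lambda_{s,i}}$ when each $g_s$ is replaced by $g_sb_s$ with $b_s$ upper triangular.

Let $\mathcal R=\bigoplus\mathcal R_n$ be the ring of $SL_N$-invariant functions on $\mathcal C$, over $\overline{\mathbb Q}$. It is a finitely generated domain with $\dim\mathcal R_n=c_n$. We set $Y=\operatorname{Proj}\mathcal R$.

Fix finitely many $F_j\in\mathcal R_{n_0}$ without common zeros on $Y$, and put $\|p\|=\max_j|F_j(p)|^{1/n_0}$ for $p\in\mathcal C$. The modulus of a homogeneous invariant at a point of $Y$ is always computed on a representative with $\|p\|=1$. By the Kempf–Ness theorem, such representatives of the complex points of $Y$ can be chosen in a fixed compact subset of $\mathcal C$.

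### 2.3 The determinants

Put $L=nd+Nm$. For exponents $\epsilon=e$ or $\epsilon=n\lambda$, let $T^\epsilon(g)$ be the linear map that sends a row vector $w\in\mathcal P_L^N$ to the Taylor coefficients of $(wg_s)_i$ at $z_s$ of order $<\epsilon_{s,i}$, for all $s,i$. The number of columns exceeds the number of rows by a constant. We write $[T^\epsilon;\ell]$ for the square matrix obtained by appending a list $\ell$ of linear functionals.

The maximal minors of $T^{n\lambda}(g)$ are functions of degree $n$ on $\mathcal C$. Let $\Theta_n([g])$ be their largest modulus. Since the list $\ell$ has bounded length, acting on $[g]$ by an element of $SL_N$ of size $e^{O(n)}$ changes $\Theta_n$ by a factor $e^{O(n)}$.

For $V\in Z_n$ let $W$ be the $N\times N$ matrix with rows
$$W_0=y,\qquad W_{l+1}=BW_l'-\tfrac{\delta_l}mB'W_l,\qquad \delta_l=nd+N-1+l(m-2).$$
Then $\deg W_l\le\delta_l$, and each row satisfies the vanishing conditions defining $\ker T^e(g_V)$. Also $\det W=c\,\Omega$, where $c=\prod_{j<N}j!$ and $\Omega=\prod_{s,i}(x-z_s)^{e_{s,i}}$ has degree $\sum_l\delta_l$.

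By Cramer's rule the vectors $x^aW_l$, $0\le a<L-\delta_l$, form a basis of $\ker T^e(g_V)$. A dimension count shows that $T^e(g_V)$ is onto. Hence there is a number $\tau_V\neq0$ such that
$$\det[T^e(g_V);\ell]=\tau_V\det\ell(x^aW_l)\quad\text{for all }\ell. \tag{2.4}$$
It is a regular function of the pair $(z,V)$. It does not change when $y$ is multiplied by an element of $SL_N$ and $g_V$ by its inverse.

Next define
$$\rho_{s,k}(q)=\operatorname*{res}_{x=z_s}\,y^*_{s,k}\,q\,dx,\qquad y^*_{s,k}=\frac{\operatorname{Wr}((yg_s)_j:j\ne k)}{B^N\operatorname{Wr}(y)}.$$
The function $y^*_{s,k}$ has a pole of order exactly $e_{s,k}+1$ at $z_s$. We claim that for $q\in\mathcal P_L$,
$$\rho_{s,k}(q)=0\ \text{ for all }s,k\iff q\in B^ND_V\,\mathcal P_{nd+N}. \tag{2.5}$$
Indeed, by variation of constants the left side says that $B^ND_V\dot y=q$ has a rational solution. The indicial equations show that such a solution has no finite poles and has degree $<nd+N$.

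Keeping the functionals $\rho_{s,k}$ of $V$ fixed, we put, for arbitrary $g$,
$$\theta_V(g)=\prod_s(\det g_s)^{-N}\,\det\big[T^e(g);\ w\mapsto\rho_{s,k}((wg_s)_i),\ k\le i\big].$$

**Proposition 2.2** (cf. [Be]). *The function $\theta_V$ belongs to $\mathcal R_n\otimes\mathbb C$, and $|\theta_V|\le e^{Cn}\Theta_n$ on $\mathcal C$. It vanishes at $g_{V'}$ for every $V'\in Z_n$ with $V'\ne V$. If the Schubert intersection is transverse at $V$, then $\theta_V(g_V)\ne0$.*

**Proof.** The functionals applied to $(wg_s)_i$ form a basis of the space spanned by the Taylor coefficients of order $<e_{s,i}$ and all the $\rho_{s,k}$. These spaces decrease with $i$ and have dimension $n\lambda_{s,i}+N$. So the matrix is square and $\theta_V$ has the required covariance. Invariance under $SL_N$ is clear. For the bound, take the $g_s$ unitary and expand along the boundedly many rows that are not in $T^{n\lambda}$.

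By (2.5), the kernel of the matrix consists of the vectors $w=B^ND_V\dot y$, with $\dot y\in\mathcal P_{nd+N}^N$, that satisfy $\operatorname{ord}_{z_s}(wg_s)_i\ge e_{s,i}$. For $g=g_{V'}$, taking $\dot y$ to be the basis of $V'$ gives a nonzero such vector.

For $g=g_V$, the indicial equation shows that $(\dot yg_s)_i\in V+O((x-z_s)^{e_{s,i}})$. This says that $y\mapsto\dot y \bmod V$ is tangent to every Schubert variety. Transversality then gives $w=0$. ∎

### 2.4 Arithmetic marked points

Let $\vartheta=2^{1/3}e^{2\pi i/3}$. We call the sequence $z^{(n)}$ *arithmetic* if $nz_s^{(n)}\in\mathbb Z+\vartheta\mathbb Z$ for all $s$. Every $z$ is the limit of such a sequence. Put $J_V=\theta_V(g_V)/\tau_V$.

**Lemma 2.3.** *Along an arithmetic sequence, $Z_n$ consists of $c_n$ transverse points, and*
$$\sum_{V\in Z_n}\big|\log|J_V|\big|=O(c_n\,n\log n).$$

**Proof.** The intersection is transverse for distinct real marked points, by Mukhin, Tarasov and Varchenko [MTV]. An automorphism of $\mathbb C$ taking $\vartheta$ to $2^{1/3}$ makes our points real. This proves the first assertion, and shows that $J_V\neq0$.

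At a finite place, differentiation does not increase the Gauss norm of a rational function. So (2.2) shows that the coefficients of $n^{mk}b_k$ are algebraic integers. Their conjugates are $O(n^k)$, because the bound on $b_k$ in Lemma 2.1 used only a bound on $|z|$. The recurrence at $\infty$ now gives the coefficients of $y$ a common denominator $n^{O(n)}((nd+N)!)^N$, and bounds their conjugates by $e^{O(n)}$. Their joint logarithmic Weil height is thus $O(n\log n)$.

By (2.4), $J_V$ is $\prod_s(\det g_s)^{-N}$ times a determinant of fixed size with entries $\rho_{s,k}((x^aW_lg_s)_i)$. It is obtained from $y$ by boundedly many operations of the following kinds:

- sums, products, derivatives and Taylor shifts of polynomials of degree $O(n)$;
- expansions of $(x-z_{s'})^{-O(n)}$ to order $O(n)$;
- inversions of $N\times N$ matrices.

So $J_V$ has height $O(n\log n)$. The family $(J_V)_V$ is stable under $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q(\vartheta))$. Summing the definition of the heights of $J_V^{\pm1}$ over Galois orbits gives the estimate. ∎

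## 3. Maps to the building and their energy

### 3.1 Valued fields and norms

A *valued field* will mean an algebraically closed extension $K$ of $\overline{\mathbb Q}$ with a non-Archimedean absolute value that is trivial on $\overline{\mathbb Q}$ and takes every positive real value.

The main example comes from a non-principal ultrafilter $\mathcal U$ on the levels $n$. The field $K_{\mathcal U}$ consists of the complex sequences $a_n=O(e^{Cn})$, with $|a|=\lim_{\mathcal U}|a_n|^{1/n}$, modulo those with $|a|=0$. Whenever $\mathcal U$ is present, limits and estimates are taken along it.

We use two standard facts. First, two valued fields with a common subfield embed isometrically, over that subfield, in a third. Second, a finite system of polynomial equations and inequalities $|P|<r$ over $K$ that is solvable in a valued extension is solvable in $K$. This is Robinson's theorem [Ro].

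A *norm* on column vectors is a function $\alpha=\|W\cdot\|_{\max}$ with $W\in GL_N(K)$. The norms form the building of $GL_N(K)$. Two norms have a common orthogonal basis, and a norm has an orthogonal basis adapted to any given flag (see [BE]).

For norms $\alpha,\alpha'$ given by $W,W'$, put
$$\sigma_k(\alpha,\alpha')=\log\sup\frac{\Lambda^k\alpha'}{\Lambda^k\alpha}=\log\|\Lambda^k(W'W^{-1})\|_{\max}.$$
The distance between $\alpha$ and $\alpha'$ is $\sup|\log(\alpha'/\alpha)|$.

### 3.2 Admissible maps

Let $\omega=\frac12\log(1+|x|^2)$, and let $\varpi=\Delta\omega/2\pi$ be the normalized spherical measure. Put
$$d_i=d-\sum_s\lambda_{s,i},\qquad \phi^0_i=\sum_s\lambda_{s,i}\log|x-z_s|+d_i\,\omega .$$
Note that $\sum_i d_i=0$.

**Definition 3.1.** A locally Lipschitz map $x\mapsto\alpha(x)=\|W(x)\cdot\|_{\max}$ on $X$ is *admissible*, with *boundary value* $[g]\in\mathcal C(K)$ and *speed* $h$, if the following hold.

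(a) $|\det W(x)|=\prod_s|x-z_s|^{|\lambda_s|}$.

(b) Let $\alpha_s(x)$ be the norm in which the columns of $g_s$ are orthogonal with lengths $|x-z_s|^{\lambda_{s,i}}$. The distance from $\alpha(x)$ to $\alpha_s(x)$ tends to $0$ as $x\to z_s$. As $x\to\infty$, $|x|^{-d}\alpha(x)$ converges to a norm.

(c) The function $h=(h_1\ge\dots\ge h_N)$ is continuous on $X\times\{|\xi|=1\}$, and
$$\limsup_{r\downarrow0}r^{-1}\sigma_k(\alpha(x),\alpha(x+r\xi))\le(h_1+\dots+h_k)(x,\xi),$$
with equality for $k=N$.

(d) The integrand in the following *energy* has integrable positive part:
$$\mathcal S(h)=C_0+\frac1{4\pi}\int_{\mathbb C}\Big(\frac1\pi\int_{|\xi|=1}|h|^2|d\xi|-|\nabla\phi^0|^2\Big)d^2x.$$

The constant $C_0$ depends only on $z$ and $\lambda$. It is fixed in Lemma 3.2, and its value does not affect Theorem 1.2.

Condition (b) depends only on the partial flag defined by $g_s$ and on the norms on its graded pieces for which the columns of $g_s$ are orthonormal. We may therefore replace $g_s$ by any basis with the same data. This multiplies $[g]$ by a scalar of modulus one.

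The space $Y^{\rm an}$ is the set of points of $Y$ over valued fields, two points being identified if they agree in a common extension. We define
$$\Phi(v)=\Phi_z(v)=\inf\big\{\mathcal S(h)-\log\|[g]\|\big\}. \tag{3.1}$$
The infimum is over all admissible maps, over all valued fields, whose boundary value lies over $v$. We set $\inf\emptyset=+\infty$.

For $f=(f_1,\dots,f_N)$ continuous on the sphere with finite Dirichlet integral, put
$$\mathcal J(f)=\sum_i\Big(\frac1{4\pi}\int|\nabla f_i|^2-d_i\int f_i\,d\varpi-\frac{d_i^2}4+\sum_{s<s'}\lambda_{s,i}\lambda_{s',i}\log|z_s-z_{s'}|\Big).$$

Acting on an admissible map by a generic element of $SL_N(\mathbb Q)$, and choosing the bases as above, we may assume that each $g_s$ is a lower unitriangular matrix $u_s$ times a diagonal matrix. Then $[g]=\beta[u]$ with $\beta\in K^*$. Each $\alpha(x)$ has an orthogonal basis formed by the columns of a lower unitriangular matrix. The logarithms $\phi_i(x)$ of the lengths of these columns are the *potentials* of $\alpha$.

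**Lemma 3.2.** *The function $f=\phi-\phi^0$ extends continuously to the sphere, has finite Dirichlet integral, and satisfies $\sum_i f_i=0$. For a suitable $C_0$,*
$$\log|\beta|+\mathcal J(f)=C_0+\frac1{4\pi}\,{\rm p.v.}\!\int\big(|\nabla\phi|^2-|\nabla\phi^0|^2\big)\le\mathcal S(h).$$

**Proof.** The principal minors of a triangular matrix show that, for any two norms and any set $I$ of $k$ indices,
$$\sum_{i\in I}\big(\phi_i(\alpha')-\phi_i(\alpha)\big)\le\sigma_k(\alpha,\alpha').$$
So the potentials are Lipschitz functions of the norm. Conditions (a) and (b) then give $\sum f_i=0$, the continuity of $f$, and
$$\log|\beta|=-\sum_{s,i}\lambda_{s,i}f_i(z_s)+{\rm const}.$$
By (c), the vector $\partial_\xi\phi$ is majorized by $h(x,\xi)$ at almost every $x$. Hence $|\nabla\phi|^2\le\frac1\pi\int|h|^2|d\xi|$.

Apply Green's formula outside small discs around the $z_s$ and $\infty$. The terms at $\infty$ cancel because $\sum f_i=0$, and we get
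$$\frac1{2\pi}\,{\rm p.v.}\!\int\nabla f\cdot\nabla\phi^0=-\sum_{s,i}\lambda_{s,i}f_i(z_s)-\sum_id_i\int f_i\,d\varpi.$$
Expanding $|\nabla(f+\phi^0)|^2$ proves that $\nabla f\in L^2$, together with the formula. ∎

**Lemma 3.3.** (a) *Suppose that an admissible map has a boundary value with $\|[g]\|\neq0$. Then there is an admissible map with the same speed whose boundary value has the same invariants and a closed $SL_N$-orbit.*

(b) *Two maps attaining the infimum (3.1) at the same $v$ have the same speed.*

**Proof.** (a) By the Hilbert–Mumford theorem [Ke], there is a one-parameter subgroup $\gamma$ such that $\lim_{a\to0}\gamma(a)[g]$ exists and has a closed orbit. Let $E_j$ be the weight spaces of $\gamma$, and filter $K^N$ by the subspaces $\bigoplus_{j\ge j_0}E_j$. For a norm $\alpha$, let $\operatorname{gr}\alpha$ be the orthogonal sum of the subquotient norms on the $E_j$.

Represent norms by block triangular matrices. Then $\operatorname{gr}$ keeps the diagonal blocks. It therefore preserves determinants and does not increase any $\sigma_k$.

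Choose the bases $g_s$ adapted to the filtration as well. Then $\operatorname{gr}\alpha$ is admissible with boundary value $[\operatorname{gr}g]$, where $\operatorname{gr}g$ consists of the lowest weight components of the columns. We have
$$\gamma(a)[g]=a^\kappa\big([\operatorname{gr}g]+O(a)\big)$$
for some integer $\kappa$. The limit exists and is nonzero, so $\kappa=0$ and the limit is $[\operatorname{gr}g]$.

(b) Pass to a common field and apply (a) to both maps. Closed orbits are separated by invariants. So, after acting by $SL_N$, we may assume that the two boundary values are proportional. Choose bases with $g_s'=g_sa_s$ and $a_s$ diagonal.

Let $\alpha\#\alpha'$ be the geometric mean of two norms in a common orthogonal basis. Equivalently,
$$(\alpha\#\alpha')(w)=\inf_{w=\sum w_j}\max_j\sqrt{\alpha(w_j)\alpha'(w_j)}.$$
This operation is monotone and commutes with exterior powers. So $\sigma_k$ of two means is at most the average of the two corresponding values of $\sigma_k$.

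It follows that $\alpha\#\alpha'$ is admissible, with speed $(h+h')/2$ and bases $g_sa_s^{1/2}$. Its value in (3.1) is
$$\Phi(v)-\frac1{16\pi^2}\iint|h-h'|^2.$$
Hence $h=h'$. ∎

### 3.3 The map attached to a sequence of solutions

For $t\in\mathcal B_z$, the *speed of $t$* is the decreasing rearrangement $h_t(x,\xi)$ of the numbers $\operatorname{Re}(\xi\eta_i(x))$. We write
$$\mathcal S(t)=\mathcal S(h_t)=C_0+\frac1{4\pi}\int\Big(\sum_i|\eta_i|^2-|\nabla\phi^0|^2\Big). \tag{3.2}$$
Roots of monic polynomials are Hölder functions of the coefficients. So the integral converges absolutely, locally uniformly in $t$, and $\mathcal S$ is continuous on $\mathcal B_z$.

**Lemma 3.4.** *Let $V_n\in Z_n$ and $t=\lim_{\mathcal U}t(V_n)$. The matrices $W$ and $g_{V_n}$ of Section 2 define an admissible map over $K_{\mathcal U}$ with speed $h_t$. For this map, equality holds in Lemma 3.2.*

**Proof.** Condition (a) follows from $\det W=c\,\Omega$.

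For (b), the bounds (2.1) and Cauchy's estimates on discs of radius $1/n$ give $\alpha(x)\le e^{C|x-z_s|^{1/N}}\alpha_s(x)$. By (2.3), the ratio of the determinants of these two norms tends to $1$. Hence their distance tends to $0$. The same argument applies at $\infty$.

On compact subsets of $X$, the matrix $W$ differs from $\widetilde W=(n^{-l}y^{(l)})_l$ by a left factor which, together with its inverse, has polynomial size. We have $\widetilde W'=n\Gamma_n\widetilde W$, where $\Gamma_n$ converges to a companion matrix $\Gamma$ with eigenvalues $\eta_i$. Gronwall's inequality gives the Lipschitz property. To get (c), conjugate $\Gamma(x)$ to within $\varepsilon$ of a diagonal matrix and apply Gronwall's inequality on $\Lambda^k$.

Let $P_k$ be the Wronskian of the last $k$ vectors of the basis in use. The other $k\times k$ minors of the corresponding columns are $P_k$ times differential polynomials in the $r_j$. By (2.2), it follows that
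$$n^{-1}\log|P_k|\to\phi_{N-k+1}+\dots+\phi_N$$
locally in measure. By subharmonicity these functions and their gradients converge in $L^1_{\rm loc}$. So $r_k/n\to2\partial\phi_{N-k+1}$.

The sum $\sum_\zeta|x-\zeta|^{-3/2}$ is $O(n)$ in $L^1_{\rm loc}$. Hence $n^{-l-1}r_k^{(l)}\to0$ in measure for $l\ge1$. Passing to the limit in the factorization (2.2), we find that the $2\partial\phi_i$ are a permutation of the $\eta_i$ almost everywhere. Thus $|\nabla\phi|^2=\sum_i|\eta_i|^2$. ∎

## 4. Asymptotics of the determinants

### 4.1 Reduction to scalar Fekete problems

Let $[x,x']=|x-x'|e^{-\omega(x)-\omega(x')}$ be the chordal distance. For a continuous function $f$ on the sphere, put
$$\Upsilon(\delta,f)=\min_{\nu\ge0,\ |\nu|=\delta}\Big(-\frac12\iint\log[x,x']\,d\nu\,d\nu+\int f\,d\nu\Big).$$

Let $k=\delta n+O(1)$. By the weighted Fekete–Szegő theorem [ST], the maximum of $\prod_{a<b}[x_a,x_b]\,e^{-n\sum f(x_a)}$ over $k$ points is $e^{-n^2\Upsilon+o(n^2)}$. Consequently
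$$\max\Big\{|\det(\text{coefficients of }q_1,\dots,q_k)|:\ q_a\in\mathcal P_k,\ |q_a|\le e^{nf+(k-1)\omega}\Big\}=e^{n^2\Upsilon(\delta,f)+o(n^2)}. \tag{4.1}$$
Indeed, evaluation at the Fekete points gives the upper bound, and their Lagrange polynomials give the lower bound.

Suppose that $f$ has finite Dirichlet integral, and write $\nu=\delta\varpi+\Delta f'/2\pi$. The expression to be minimized becomes
$$\frac{\delta^2}4+\delta\int f\,d\varpi+\frac1{4\pi}\int\big(|\nabla(f'-f)|^2-|\nabla f|^2\big).$$
Every smooth $f'$ is allowed once $\delta$ is large. For a vector $f$ with $\sum f_i=0$ we conclude that, as $M\to\infty$,
$$\mathcal J_M(f):=N\Upsilon(M,0)-\sum_i\Upsilon(M+d_i,f_i)+\sum_{i,\,s<s'}\lambda_{s,i}\lambda_{s',i}\log|z_s-z_{s'}|\longrightarrow\mathcal J(f). \tag{4.2}$$

Fix a large integer $M$ and put $k=Mn$. Let $\zeta_1,\dots,\zeta_k$ be unweighted Fekete points of the sphere, rotated so that $|\zeta_a|\le k$ and no $\zeta_a$ is marked. Their Vandermonde determinant satisfies
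$$\log|\Delta(\zeta)|=k\sum_a\omega(\zeta_a)-n^2\Upsilon(M,0)+o(n^2). \tag{4.3}$$

Let $u_1,\dots,u_m$ be lower unitriangular complex matrices, and let $\epsilon=e$ or $n\lambda$. Put
$$\Omega_i=\prod_s(x-z_s)^{\epsilon_{s,i}},\qquad\Omega=\prod_i\Omega_i,\qquad k_i=L+k-\deg\Omega_i=(M+d_i)n+O(1).$$
Let $T_k$ be the extension of $T^\epsilon(u)$ to $\mathcal P_{L+k}^N$. Its kernel is filtered by the subspaces $\{w_j=0\text{ for }j>i\}$. By Hermite interpolation, $w\mapsto w_i/\Omega_i$ identifies the graded pieces with $\mathcal P_{k_i}$. The monomial bases of these spaces define the volume $\operatorname{vol}(\mathbf w)$ of any basis $\mathbf w$ of the kernel.

Given a list $\ell$, let $\mathcal L$ consist of the evaluations $w_i(\zeta_a)$, together with the functionals $\ell$ applied to the quotient of $w$ on division by $G=\prod_a(x-\zeta_a)$.

**Lemma 4.1.** *For every basis $\mathbf w$ of $\ker T_k$,*
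$$|\det[T^\epsilon(u);\ell]|=\prod_{i,\,s<s'}|z_s-z_{s'}|^{\epsilon_{s,i}\epsilon_{s',i}}\cdot\frac{|\det\mathcal L(\mathbf w)|}{\operatorname{vol}(\mathbf w)\,|\Delta(\zeta)|^N\prod_a|\Omega(\zeta_a)|}.$$

**Proof.** We compute $|\det[T_k;\mathcal L]|$ in two ways. The decomposition $\mathcal P_{L+k}=G\mathcal P_L\oplus\mathcal P_k$ gives
$$|\det[T^\epsilon;\ell]|\;|\Delta(\zeta)|^N\prod_a|\Omega(\zeta_a)|.$$
Alternatively, complete $\mathbf w$ by the vectors whose only nonzero entry is $w_i=x^a$ with $a<\deg\Omega_i$. On these vectors $T_k$ is block triangular with confluent Vandermonde blocks. This gives the product over $s<s'$ times $|\det\mathcal L(\mathbf w)|/\operatorname{vol}(\mathbf w)$. ∎

### 4.2 The upper bound

**Proposition 4.2.** *Let $p_n\in\mathcal C(\mathbb C)$ represent $p\in\mathcal C(K_{\mathcal U})$. Suppose that over an extension $K'$ there is an admissible map of speed $h$ whose boundary value lies in the metric closure of $SL_N(K')\,c\,p$, for some $c\in K'^*$. Then*
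$$\lim_{\mathcal U}n^{-2}\log\Theta_n(p_n)\le\mathcal S(h)-\log|c|.$$

**Proof.** *Step 1: finite data.* Normalize the map as in Lemma 3.2, with boundary value $\beta_0[u]$, and let $\varepsilon>0$.

Choose a finite open cover $\{U_a\}$ of the sphere and lower unitriangular matrices $u_a$ over $K'$ with the following property. On $U_a\cap X$, the norm $\alpha(x)$ is within $2\varepsilon$ of the norm in which the columns of $u_a$ are orthogonal with lengths $e^{\phi_i(x)}$. This is possible by continuity and condition (b). We arrange that each marked point, and $\infty$, lies in the closure of only one of the sets. The set containing $z_s$ carries the matrix $u_s$.

On overlaps we get $\log|(u_a^{-1}u_b)_{ji}|\le\phi_i-\phi_j+4\varepsilon$ for $j>i$. Choose smooth functions $\tilde f_i$ with sum zero that are within $\varepsilon$ of $f_i+4\varepsilon(N+1-2i)$, both uniformly and in Dirichlet norm. With $\tilde\phi=\tilde f+\phi^0$ we then have
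$$\log|(u_a^{-1}u_b)_{ji}|<\inf_{U_a\cap U_b}(\tilde\phi_i-\tilde\phi_j),\qquad j>i,\ a\ne b. \tag{4.4}$$

*Step 2: transfer to complex numbers.* Regard the $u_a$, $\beta$ and $\gamma\in SL_N$ as unknowns. Impose (4.4) together with
$$\gamma p=\beta[u_1,\dots,u_m],\qquad|\beta|<e^\varepsilon|\beta_0/c|.$$
Points of $\mathcal C$ near $\beta_0[u]$ have the same form with nearby coordinates, and the inequalities are strict. So the system is solvable in $K'$, and hence in $K_{\mathcal U}$ by Robinson's theorem.

The map $(\beta,u)\mapsto\beta[u]$ is a trivial fibration over an open subset of $\mathcal C$. We can therefore represent the solution by complex sequences satisfying $\gamma_np_n=\beta_n[u_n]$ exactly. Then
$$\Theta_n(p_n)\le e^{O(n)}|\beta_n|^n\,\Theta_n([u_n]).$$
From now on we drop the index $n$ from the matrices $u_a$.

*Step 3: a small basis.* Take $\epsilon=n\lambda$. Choose $M$ so large that each weight $\Psi_i=n\tilde f_i+(k_i-1)\omega$ has curvature at least $\varpi$. Choose a basis of each $\mathcal P_{k_i}$ that is extremal in (4.1) for $\tilde f_i$.

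We lift each element $q$ of the $i$-th basis to a vector $w\in\ker T_k$ with $w_i=\Omega_iq$ and $w_j=0$ for $j>i$. Write $w^a=wu_a$ on $U_a$. Regard $w^a_j/\Omega_j$ as a holomorphic section of $\mathcal O(k_j-1)$ with weight $\Psi_j$. The components $j=i-1,\dots,1$ are found successively from the Cousin problems
$$w_j^b-w_j^a=\sum_{l>j}w_l^a\,(u_a^{-1}u_b)_{lj}.$$

On overlaps we have $\log|\Omega_j|+\Psi_j=n\tilde\phi_j+k\omega+o(n)$. So by (4.4), the weighted $L^2$ norm of the right side is bounded by the sum of the norms of the components already found. A partition of unity and Hörmander's estimate for $\bar\partial$ solve each problem with a constant independent of $n$.

The vectors $w^au_a^{-1}$ glue to an element $w\in\ker T_k$. The mean value inequality on discs of radius $1/n$ gives
$$|(wu_a)_j|\le Cn\,|\Omega_j|\,e^{\Psi_j} \tag{4.5}$$
on a fixed shrinking of the cover.

*Step 4: conclusion.* The lifts form a basis $\mathbf w$ with
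$$\log\operatorname{vol}(\mathbf w)=n^2\sum_i\Upsilon(M+d_i,\tilde f_i)+o(n^2).$$
The maximal minors of $T^{n\lambda}$ correspond to lists $\ell$ of coefficient functionals. Since $|\zeta_a|\le k$, the corresponding rows of $\mathcal L(\mathbf w)$ have size $e^{O(n\log n)}$, and there are boundedly many of them.

In the other rows we may replace each $w(\zeta)$ by $w(\zeta)u_a$ and use (4.5). Since $\sum_j\Psi_j=(Nk+O(1))\omega$, we obtain
$$|\det\mathcal L(\mathbf w)|\le e^{o(n^2)}\prod_a|\Omega(\zeta_a)|\,e^{Nk\omega(\zeta_a)}.$$
Lemma 4.1 and (4.3) now give
$$\lim_{\mathcal U} n^{-2}\log\Theta_n(p_n)\le\log|\beta_0/c|+\varepsilon+\mathcal J_M(\tilde f).$$
Let $M\to\infty$, then $\varepsilon\to0$, and apply Lemma 3.2. ∎

### 4.3 The bound is attained at the solutions

**Proposition 4.3.** *If $V_n\in Z_n$ and $t=\lim_{\mathcal U}t(V_n)$, then*
$$\lim_{\mathcal U}n^{-2}\log|\tau_{V_n}|=\mathcal S(t).$$

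**Proof.** In (2.4), let $\ell$ consist of the values of $(wW^{-1})_l$ at $L-\delta_l$ fixed points of $X$, for each $l$. These functionals have size $e^{O(n)}$, and $\det\ell(x^aW_l)$ is a nonzero constant. So $|\tau_V|\le e^{O(n)}\Theta_n([g_V])$. Lemma 3.4 and Proposition 4.2 give the upper bound.

For the lower bound, change $y$ by a generic element of $SL_N(\mathbb Q)$. Then $g_s=u_sb_s$, with $u_s$ lower unitriangular and $b_s$ upper triangular, both invertible over $K_{\mathcal U}$. We have
$$\det[T^e(g);\ell]=\prod_{s,i} b_{s,ii}^{e_{s,i}}\,\det[T^e(u);\ell],$$
and the prefactor has modulus $e^{n^2\log|\beta|+o(n^2)}$.

Take $\mathbf w=\{q_{l,a}W_l\}$, where $(q_{l,a})_a$ is a basis of $\mathcal P_{L+k-\delta_l}$ that is extremal in (4.1) for $f=0$. Splitting off the multiples of $G$ gives
$$|\det\mathcal L(\mathbf w)|=e^{n^2N\Upsilon(M,0)+o(n^2)}\,|\det\ell(x^aW_l)|\,|\Delta(\zeta)|^N\prod_a|c\,\Omega(\zeta_a)|.$$

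It remains to bound $\operatorname{vol}(\mathbf w)$. A unitary change of basis makes $\mathbf w$ adapted to the filtration and does not change its volume. The new vectors still satisfy $\|wW^{-1}\|\le e^{k\omega+o(n)}$ on compact subsets of $X$.

Write $W=U\operatorname{diag}(e^{n\phi_{n,i}})\,u^{-1}$, with $U$ unitary and $u$ lower unitriangular. Then $\phi_n\to\phi$ locally uniformly, by the Gronwall bound. If $w_j=0$ for $j>i$, then $(wu)_i=w_i$, so that
$$|w_i/\Omega_i|\le e^{nf_i+(k_i-1)\omega+o(n)}$$
on compact subsets of $X$. The maximum principle and the continuity of $f$ extend this bound to the whole sphere. By (4.1),
$$\log\operatorname{vol}(\mathbf w)\le n^2\sum_i\Upsilon(M+d_i,f_i)+o(n^2).$$

Lemma 4.1 now gives $\lim n^{-2}\log|\tau_V|\ge\log|\beta|+\mathcal J_M(f)$. As $M\to\infty$, the right side tends to $\mathcal S(t)$, by (4.2) and Lemma 3.4. ∎

## 5. The solutions as Fekete points

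### 5.1 Potential theory on $Y^{\rm an}$

A *Fubini–Study function* on $Y^{\rm an}$ is a function
$$\psi=l^{-1}\max_j\,(\log|F_j|+\kappa_j),$$
where $l$ is sufficiently divisible, the $F_j\in\mathcal R_l$ have no common zeros, and $\kappa_j\in\mathbb Q$. Rational linear combinations of such functions are called *piecewise linear* (PL). They are dense in $C(Y^{\rm an})$.

Let $E(\psi)$ be the Monge–Ampère energy of $\psi$ [BJ1]; property (P1) below may serve as its definition. For continuous $\psi$ and a probability measure $\mu$, put
$$\widetilde E(\psi)=\sup_{\psi'\le\psi}E(\psi'),\qquad E^\vee(\mu)=\sup_{\psi'}\Big(E(\psi')-\int\psi'd\mu\Big),$$
where $\psi'$ runs over Fubini–Study functions. We use three results of Boucksom and Jonsson. All of them are trivial if $Y$ is a point.

**(P1)** [BJ2] Present a Fubini–Study function $\psi$ so that the $F_j$ span $\mathcal R_l$ and generate $\bigoplus_q\mathcal R_{ql}$. Give a monomial in the $F_j$ the sum of the corresponding $\kappa_j$ as its weight. Then the largest average weight of a monomial basis of $\mathcal R_{ql}$ is $ql\,(E(\psi)+o(1))$.

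**(P2)** [BJ2; see Theorem 6.12 and its proof] Let $\psi$ be PL, and filter $\mathcal R_n$ by
$$\operatorname{wt}(F)=\inf_v\big(n\psi(v)-\log|F|(v)\big).$$
The infimum is attained on a finite set of divisorial valuations that does not depend on $F$ or $n$. For sufficiently divisible $n$, the average of the jumps of the filtration is $n(\widetilde E(\psi)+o(1))$.

**(P3)** [BJ1, §8] For each PL function $\chi$ there is $C$ such that, for all Fubini–Study functions $\psi$ and all small $\varepsilon$,
$$\widetilde E(\psi+\varepsilon\chi)+\widetilde E(\psi-\varepsilon\chi)\ge2E(\psi)-C\varepsilon^2.$$

By (P3),
$$E^\vee(\mu)+E^\vee(\mu')\ge2E^\vee\Big(\frac{\mu+\mu'}2\Big)+\varepsilon\int\chi\,d(\mu'-\mu)-C\varepsilon^2.$$
So $E^\vee$ is strictly convex where it is finite.

Let $\mathcal Y$ be the union of $Y^{\rm an}$ and of the sets $\{n\}\times Y(\mathbb C)$. We say that $(n,p_n)\to v$ if $n\to\infty$ and $|F(p_n)|^{1/n}\to|F|(v)$ for every homogeneous $F\in\mathcal R$. This makes $\mathcal Y$ a compact metrizable space. PL functions extend continuously to $\mathcal Y$ on replacing $\log|F_j|$ by $n^{-1}\log|F_j(p)|$.

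Fix a basis of each $\mathcal R_n$ made of monomials in fixed generators of $\mathcal R$. Let $\operatorname{VDM}(p_1,\dots,p_{c_n})$ be the determinant of the values of this basis, and put
$$\mathsf d_n(\psi)=\max_{p_j\in Y(\mathbb C)}\Big(\frac{\log|\operatorname{VDM}(p_1,\dots,p_{c_n})|}{n^2c_n}-\frac1{c_n}\sum_j\psi(n,p_j)\Big).$$

**Lemma 5.1.** *For every PL function $\psi$ we have $\mathsf d_n(\psi)\to-\widetilde E(\psi)$.*

The proof is in Appendix A.

### 5.2 Arithmetic sequences

In this subsection $z^{(n)}$ is arithmetic. Let $p_V\in Y(\mathbb C)$ be the image of $[g_V]$. It is defined because $\theta_V(g_V)\ne0$. Put
$$\varphi_V=n^{-2}\log|\theta_V(p_V)|=n^{-2}\log|\tau_VJ_V|-n^{-1}\log\|[g_V]\|, \tag{5.1}$$
$$\overline\Phi(v)=\limsup_{(n,p)\to v}\ n^{-2}\log\max_{V\in Z_n}|\theta_V(p)|.$$

Since $\Theta_n\le e^{Cn^2}$ on compact sets, both quantities are bounded above. The function $\overline\Phi$ is upper semicontinuous. By Lemma 2.1 and Proposition 4.3,
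$$\varphi_V\ge-C-n^{-2}\big|\log|J_V|\big|. \tag{5.2}$$
Call $V$ *good* if $|\log|J_V||\le n^{3/2}$. By Lemma 2.3, all but $o(c_n)$ solutions are good.

**Proposition 5.2.** *We have $\overline\Phi\le\Phi$ on $Y^{\rm an}$. Suppose that $(n,p_{V_n})\to v$ along a subsequence of good solutions. Then*
$$\varphi_{V_n}\to\overline\Phi(v)=\Phi(v),$$
*and $t(V_n)$ converges to a curve $\mathbf t(v)$ that depends only on $v$. The infimum (3.1) is attained, with speed $h_{\mathbf t(v)}$.*

**Proof.** Take a sequence $(n,p_n)\to v$ realizing $\overline\Phi(v)$, with bounded representatives in $\mathcal C$. Along an ultrafilter it defines a point $p\in\mathcal C(K_{\mathcal U})$ over $v$, with $\|p\|=1$.

Consider any admissible map with boundary value $[g]$ over $v$. By Lemma 3.3(a) we may assume that the orbit of $[g]$ is closed. In a common extension field there is $c$, with $|c|=\|[g]\|$, such that $cp$ and $[g]$ have the same invariants. By the Hilbert–Mumford theorem, $[g]$ lies in the metric closure of the orbit of $cp$. Propositions 2.2 and 4.2 give $\overline\Phi(v)\le\mathcal S(h)-\log\|[g]\|$. Hence $\overline\Phi\le\Phi$.

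Now take a good sequence and any ultrafilter containing its indices. Let $t$ and $[g]$ be given by Lemma 3.4. By (5.1) and Proposition 4.3,
$$\lim_{\mathcal U}\varphi_{V_n}=\mathcal S(t)-\log\|[g]\|.$$
The left side is finite, so $\|[g]\|\ne0$ and $[g]$ lies over $v$. Therefore
$$\Phi(v)\le\lim_{\mathcal U}\varphi_{V_n}\le\overline\Phi(v)\le\Phi(v).$$
Thus the map of Lemma 3.4 is a minimizer. By Lemma 3.3(b), its speed $h_t$ depends only on $v$, and $h_t$ determines $t$. ∎

**Theorem 5.3.** *Part (2) of Theorem 1.2 holds, with $\mathfrak m_z$ defined as $\mathbf t_*\mu_z$. Along every arithmetic sequence, $\mathfrak m_{n,z^{(n)}}\to\mathfrak m_z$.*

**Proof.** Let $\mu$ be a subsequential limit of the measures $\mu_n=c_n^{-1}\sum_V\delta_{(n,p_V)}$. By Proposition 5.2, the functions $\varphi_V$ and $t(V)$ extend continuously, by $\overline\Phi$ and $\mathbf t$, to the closure of the good points in $\mathcal Y$. This closure contains $\operatorname{supp}\mu$. Using (5.2) and Lemma 2.3 for the remaining solutions, we get
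$$\frac1{c_n}\sum_V\varphi_V\to\int\overline\Phi\,d\mu=\int\Phi\,d\mu .$$

By Proposition 2.2, the quotients $\theta_V/\theta_V(p_V)$ are the Lagrange polynomials of the $c_n$ nodes $p_V$ in the $c_n$-dimensional space $\mathcal R_n\otimes\mathbb C$. So for any points $q_j$,
$$|\operatorname{VDM}(q)|=|\operatorname{VDM}((p_V)_V)|\,\frac{|\det\theta_V(q_j)|}{\prod_V|\theta_V(p_V)|}.$$

Let $\psi>\overline\Phi$ be PL. By compactness, for large $n$ we have $|\theta_V(q)|\le e^{n^2\psi(n,q)}$ for all $V$ and $q$. Hence, for every Fubini–Study function $\psi'$,
$$\mathsf d_n(\psi)+\frac1{c_n}\sum_V\varphi_V\le\frac{\log|\operatorname{VDM}((p_V)_V)|}{n^2c_n}+o(1)\le\mathsf d_n(\psi')+\int\psi'd\mu_n+o(1).$$
Apply Lemma 5.1 and take the supremum over $\psi'$. For every probability measure $\nu$ of finite energy, this gives
$$E^\vee(\mu)+\int\overline\Phi\,d\mu\le\widetilde E(\psi)\le E^\vee(\nu)+\int\psi\,d\nu.$$

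Taking the infimum over $\psi$ shows that $\mu$ minimizes $E^\vee+\int\overline\Phi$. By strict convexity it is the only minimizer. Since $\overline\Phi\le\Phi$, with equality on $\operatorname{supp}\mu$, it is also the only minimizer of $E^\vee+\int^*\Phi$.

The last functional depends only on $z$. So $\mu_n\to\mu_z$, and the continuity of $\mathbf t$ gives the result. ∎

### 5.3 Arbitrary marked points

**Proposition 5.4.** *For every sequence $z^{(n)}\to z$, we have $\mathfrak m_{n,z^{(n)}}-\mathfrak m_{n,z}\to0$ weakly.*

**Proof.** We first show that $\mathcal S$ is strictly plurisubharmonic on bounded subsets of $\mathcal B_z$. A continuous symmetric plurisubharmonic function of the roots of a monic polynomial is plurisubharmonic in its coefficients. This applies to $\sum_i|\eta_i(x)|^2$ for each $x\in X$. For $x$ in a fixed disc $U\Subset X$, bounded $t$ and small $c>0$, it also applies to
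$$\sum_i|\eta_i(x)|^2-c\sum_k|t_k(x)|^2.$$
The Hermitian form $\int_U\sum_k|t_k|^2$ is positive definite. Integrating as in (3.2) proves the claim.

Let $\chi$ be a smooth real function on $\mathcal B$, and let $\pi:\mathcal B\to\mathcal B_z$ be an affine projection. For small $\varepsilon>0$, both functions $(\mathcal S\pm\varepsilon\chi)\circ\pi$ are plurisubharmonic on a ball containing all the $t(V)$. For $z'$ near $z$ put, with multiplicities,
$$H_n^\pm(z')=\frac1{c_n}\sum_{V\in Z_n(z')}(\mathcal S\pm\varepsilon\chi)(\pi t(V)),\qquad H_n(z')=\frac1{n^2c_n}\sum_{V\in Z_n(z')}\log|\tau_V|.$$

These functions are continuous, by conservation of number. Off a proper algebraic subset the solutions are locally holomorphic in $z'$. Hence $H_n^\pm$ is plurisubharmonic. Since $\tau_V$ never vanishes, $H_n$ is pluriharmonic.

Choose radii $r_n\to0$ with $|z^{(n)}-z|=o(r_n)$. Proposition 4.3 holds for every sequence of marked points tending to $z$. Therefore, uniformly for $|z'-z|\le2r_n$,
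$$H_n^\pm(z')-H_n(z')=\pm\varepsilon\int\chi\,d\mathfrak m_{n,z'}+o(1).$$

Apply the sub-mean value inequality with both signs. At $z'=z$ and at $z'=z^{(n)}$, the bounded function $\int\chi\,d\mathfrak m_{n,z'}$ then differs by $o(1)$ from its average over the ball of radius $r_n$ centered at that point. The two balls overlap in all but a vanishing fraction of their volume. So the two averages differ by $o(1)$. ∎

**Proof of Theorem 1.2.** Apply Proposition 5.4 to an arithmetic sequence and to the given sequence, and use Theorem 5.3. ∎

**Proof of Corollary 1.3.** By [MTV], the Bethe algebra acting on the invariants is the algebra of functions on the scheme $Z_n(z)$. Its generators correspond to the coefficients of $D_V$, and the module is the coregular one. This gives (a).

For (b), expand the factorization (2.2) at $z_m$. The Laurent coefficients of the $r_k/n$ are determined from $t(V)$ by successive linear systems. The matrices of these systems tend to the Jacobian matrix of the elementary symmetric functions at $\lambda_m$, which is invertible. So each power sum equals a fixed polynomial in $t(V)$, up to a uniform $o(1)$. ∎

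## 6. Conclusions and further problems

- Theorem 1.2 characterizes $\mathfrak m_z$ by a variational principle and does not give a density. We expect a Bohr–Sommerfeld description: on smooth spectral curves, $\mathfrak m_z$ should be Lebesgue measure in suitable periods of $\eta\,dx$, carried by real Lagrangian cells.

- We treated the integer charges that correspond to finite-dimensional representations. Repelling or non-integer charges, and the poles of higher order allowed in [BCG], are not covered. In those cases the flags should be replaced by triangular monodromy and Stokes data.

- Propositions 4.3 and 5.4 do not use transversality at any particular configuration. For other simple Lie algebras, the main missing ingredient is an analogue of the Lagrange basis $\theta_V$.

## Appendix A. Proof of Lemma 5.1

Fix $0\neq F_0\in\mathcal R_1$. Multiplication by $F_0$ shows that $c_n$ is nondecreasing. Since $c_n$ is eventually polynomial along the multiples of a fixed integer, $c_{n+1}/c_n\to1$. So for bounded $r$, the subspace $F_0^r\mathcal R_{n-r}$ has codimension $o(c_n)$ in $\mathcal R_n$. All jumps in (P2) are $O(n)$, so their average has the stated asymptotics along all $n$.

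*Lower bound.* Let $v_i$ be the valuations in (P2). Each is a nonnegative multiple of the order of vanishing along a prime divisor on a smooth model of $Y$. Choose algebraic local coordinates $x$ at a general $\overline{\mathbb Q}$-point of that divisor, so that the divisor is $\{x_1=0\}$.

After extracting a root of $x_1$, this chart lifts to a holomorphic map $p_i(x)$ from a polydisc to $\operatorname{Spec}\mathcal R$, algebraic over $\overline{\mathbb Q}$. The lift can be chosen with $\|p_i(x)\|$ bounded above and below. Then
$$-\log|F|(v_i)=a_i\operatorname{ord}_{x_1}F(p_i(x))$$
for some $a_i\ge0$.

Since the point is general, each of the finitely many sections defining $\psi$ is a unit times a power of $x_1$. Fix a small $\varepsilon$. On the torus
$$|x_1|=\varepsilon e^{-a_in},\qquad |x_j|=\varepsilon\quad(j>1)$$
we therefore have $\psi(n,p_i(x))=\psi(v_i)+o(1)$.

Let $\Lambda_{i,\mathbf j}(F)$ be the coefficient of $x^{\mathbf j}$ in $F(p_i(x))$, and give this functional the weight $a_ij_1+n\psi(v_i)$. The lexicographically first exponent of a nonzero $F\in\mathcal R_n$ satisfies $|\mathbf j|\le Cn$; this is the boundedness of Okounkov bodies [LM]. So $\{\operatorname{wt}\ge r\}$ is the common kernel of the functionals with $|\mathbf j|\le Cn$ and weight $<r$. Choosing greedily, we find $c_n$ independent functionals whose weights are the jumps of the filtration.

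Let $\mathcal D_n\ne0$ be the determinant of these functionals on the fixed monomial basis. By Eisenstein's theorem on algebraic power series, the entries lie in a fixed number field and have a common denominator $e^{O(n)}$. Their conjugates are at most $e^{O(n)}$. Liouville's inequality gives
$$\log|\mathcal D_n|=O(nc_n). \tag{A.1}$$

Cauchy's formula expresses $\mathcal D_n$ as an integral of $\operatorname{VDM}$ over a product of our tori. Hence
$$\log|\mathcal D_n|\le n^2c_n\,\mathsf d_n(\psi)+n\sum(\text{weights})+o(n^2c_n).$$
By (P2), $\liminf\mathsf d_n(\psi)\ge-\widetilde E(\psi)$.

*Upper bound.* The estimate (A.1) holds for every basis of monomials in a fixed finite subset of $\mathcal R$. So changing from one such basis to another changes $\mathsf d_n$ by $o(1)$.

Let $\psi'\le\psi$ be a Fubini–Study function, presented as in (P1), and let $q=\lfloor n/l\rfloor$. Multiply an optimal monomial basis of $\mathcal R_{ql}$ by $F_0^{n-ql}$. Complete the result to a basis of $\mathcal R_n$ by $o(c_n)$ further monomials.

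An element of weight $\kappa$ has modulus at most $\exp(n^2\psi(n,p)-n\kappa+o(n^2))$ at $p$. The added monomials are at most $e^{O(n)}$. Expanding the determinant gives $\limsup\mathsf d_n(\psi)\le-E(\psi')$. Taking the supremum of $E(\psi')$ completes the proof. ∎
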